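\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poten}{\mathcal{F}}
\newcommand{\wass}{\mathbf{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Steepest descent and uniqueness for multiphase flow]{Steepest descent and uniqueness of entropy solutions for a hyperbolic system of multiphase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic system for the gravitational segregation of $N$ incompressible phases in a one-dimensional porous medium. It is formally a Wasserstein gradient flow, and in Lagrangian coordinates it is the Langmuir system of chromatography. For every $N$ and all measurable initial data we prove that there is exactly one entropy solution. We assume no smallness, no bound on the variation, no Oleinik inequality and no strict hyperbolicity. The entropy solution is given by a finite-dimensional minimization problem, and at every time it has the least energy among all weak solutions. Among weak solutions with finite entropy production, it is singled out by the inequality for the mixing entropy alone. We deduce that it is the strong limit of the JKO scheme, provided that the time steps carry a random perturbation of arbitrarily small relative size.
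\end{abstract}

\maketitle

\section{Introduction}

In this paper we connect \emph{gradient flows} with \emph{entropy solutions} for a coupled hyperbolic system of arbitrary size, namely
\begin{equation}\label{eq:sys}
  \partial_t s_i+\partial_x\big(s_i(g_i-\bar g)\big)=0\quad(i=1,\dots,N),\qquad \bar g=\sum_{j=1}^N g_js_j ,
\end{equation}
and we prove that its initial value problem is well posed for all measurable data.

In \eqref{eq:sys}, $x$ is the depth, the constants $g_1<\dots<g_N$ are the specific weights of $N$ fluids of equal viscosity, and the volume fractions $s_i\ge0$ sum to one. By Darcy's law, phase $i$ moves with velocity $g_i-\partial_xp$, and the total flux vanishes exactly if $\partial_xp=\bar g$. For $N=2$ this is the Burgers equation. For $N\ge3$ it is a system of $N-1$ genuinely nonlinear conservation laws, which may lose strict hyperbolicity where a phase is absent. A change of coordinates turns it into the classical system of multicomponent chromatography \cite{RAA}; see subsection \ref{sub:coord}.

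Formally, \eqref{eq:sys} is the gradient flow of the potential energy
\begin{equation}\label{eq:poten}
  \poten(s)=-\int x\,\bar g\dd x
\end{equation}
in the product of $N$ Wasserstein spaces, under the constraint $\sum_is_i=1$. This structure does not by itself determine the evolution. For instance, a layer of heavy fluid resting on a light one is a stationary weak solution.

Di Francesco and Matthes \cite{DM} proposed a three-step treatment of gradient flows that lack convexity, and carried it out for a scalar convection-diffusion equation. One constructs a solution by the JKO scheme \cite{JKO}, derives entropy inequalities from the scheme, and proves that entropy solutions are unique. For \eqref{eq:sys} with $N\ge3$, the scalar arguments for the last two steps are not available. The scheme is known to dissipate only the mixing entropy $\sum_is_i\log s_i$, and this dissipation controls only one scalar combination of the unknowns. Moreover, Kru\v{z}kov's doubling of the variables \cite{Kru} does not apply.

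Our arguments rest on the primitives $S_i$ of the $s_i$ and on the potentials
\begin{equation}\label{eq:Phi}
  \Phi_k(t,x)=\sum_{i=1}^N\frac{S_i(t,x)}{k-g_i}-t,
\end{equation}
whose level curves travel with speed $k-\bar g$. Entropy is produced where two such curves are born and dissipated where two of them die. Curves with different $k$ can cross in one direction only, and this prevents production and dissipation from cancelling. Hence one entropy inequality implies all the others. For an entropy solution, the level curves can be followed back to the initial time. By adjusting $k$ along the way, we compare the entropy solution with an arbitrary weak solution. Uniqueness then follows by counting the sign changes of a polynomial.

Here is an informal summary. The precise statements are in subsection \ref{sub:results}.

\begin{thm}
For every $N$ and every measurable initial datum, \eqref{eq:sys} has exactly one entropy solution. In a closed column, this solution minimizes $\poten$ at every time among all weak solutions with the same datum, and it is the strong limit of the JKO scheme with slightly randomized time steps.
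\end{thm}

The scheme goes back to Otto \cite{Otto}, who introduced it for two phases as a relaxation of the unstable Muskat problem; see \cite{CFG} for recent work on the relaxed model in the plane. For $N=2$, convergence to the entropy solution is due to Otto \cite{Otto} and to Gigli and Otto \cite{GO}. Canc\`es, Gallou\"et and Monsaingeon \cite{CGM} obtained weak solutions for any $N$ in the presence of capillarity, which makes the problem parabolic. The idea that entropy solutions dissipate as fast as possible comes from Dafermos \cite{Daf}, and is discussed for gradient flows in \cite{GO,DM}.

In the interior of the simplex, \eqref{eq:sys} belongs to the class of Temple \cite{Tem}. Solutions with large data were constructed by Serre \cite{Ser} and, for chromatography with bounded data, by James, Peng and Perthame \cite{JPP}. The Kru\v{z}kov-type entropies used below, and the compactness they provide, come from these works. Uniqueness is known in classes of solutions with additional regularity \cite{DG,Hei,BB}. The closest result is that of Bressan and Goatin \cite{BG}. They construct a semigroup for bounded data in a compact region of strict hyperbolicity, and identify its trajectories with the weak solutions that obey Oleinik-type decay estimates; see also \cite{Bia,HJ}. The chromatography system with equal constants decouples and is treated in \cite{ACFS}. For the uniqueness problem for general $2\times2$ systems with small bounded data, see \cite{BMV,CFK}. To our knowledge, uniqueness under the entropy inequalities alone has not been proved before for \eqref{eq:sys} with $N\ge3$ and general data.

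That one entropy suffices for a convex scalar law is a theorem of Panov \cite{Pan} and of De Lellis, Otto and Westdickenberg \cite{DOW}. Our proof for the system is different. It uses the decomposition along level curves of Alberti, Bianchini and Crippa \cite{ABC}, and is related to Marconi's work on the Burgers equation \cite{Mar}.

We point out the limits of our results. They concern one space dimension and equal viscosities. The convergence proof uses the randomness of the time steps to exclude a resonance, and for $N\ge3$ we do not settle the case of exactly equal steps; see Remark \ref{rmk:resonance}.

Section \ref{sec:statement} contains the definitions and the main theorems. In Section \ref{sec:level} we study the level curves of $\Phi_k$ and reduce the entropy conditions to a single one. Section \ref{sec:construction} deals with the scheme, and Section \ref{sec:unique} with uniqueness. The appendix provides an integral formula for the mixing entropy.

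\section*{Notation}

We write $\Sx=\{s\in\R^N: s_i\ge0,\ \sum_is_i=1\}$ and $e_1,\dots,e_N$ for its vertices. The flux is $f_i(s)=s_i(g_i-\bar g)$, and
\[
  L=g_N-g_1,\qquad d=\min_i(g_{i+1}-g_i),\qquad \K=(g_1,g_N)\setminus\{g_2,\dots,g_{N-1}\}.
\]
A time $T>0$ is fixed arbitrarily, and $\Pi=(0,T)\times\R$. For $Z\in\R^N$ we consider the rational function
\[
  G(k;Z)=\sum_{i:\,Z_i\ne0}\frac{Z_i}{k-g_i}.
\]
If $s\in\Sx$, then $G(\cdot;s)$ decreases strictly between its poles, and $\partial_kG\le-L^{-2}$ on $\K$. It has one zero between any two consecutive poles, it has no other zeros, and $kG(k;s)\to1$ as $k\to\infty$. In particular, $s$ is determined by the sign of $G(k;s)$ for almost every $k\in\K$.

\section{Statement of the problem and results}\label{sec:statement}

\subsection{Entropy solutions}

Let $s^0:\R\to\Sx$ be measurable, and put $S^0(x)=\int_0^xs^0$. A measurable map $s:\Pi\to\Sx$ is a \emph{weak solution} with datum $s^0$ if there is a Lipschitz map $S:\overline\Pi\to\R^N$, called its \emph{primitive}, such that
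\[
  \partial_xS=s,\qquad \partial_tS=-f(s)\quad\text{a.e.},\qquad S(0,\cdot)=S^0 .
\]
This is equivalent to the usual distributional formulation. We have $\sum_iS_i=x$, and we set $s(t)=\partial_xS(t,\cdot)$ for every $t$.

For $s\in\Sx$ and $k\in\K$,
\begin{equation}\label{eq:Gf}
  G(k;f(s))=(k-\bar g)\,G(k;s)-1 .
\end{equation}
Hence $|G(k;s)|$ is a convex entropy with flux $(k-\bar g)|G(k;s)|$. For $N=2$ these are multiples of Kru\v{z}kov's entropies. Their production is the distribution
\[
  m_k=m_k[s]=\partial_t|G(k;s)|+\partial_x\big((k-\bar g)|G(k;s)|\big)\in\mathcal D'(\Pi),
\]
which depends continuously on $k\in\K$.

\begin{defin}
A weak solution is an \emph{entropy solution} if $m_k\le0$ for all $k\in\K$. It has \emph{finite entropy production} if $m_k$ is a locally finite measure on $\Pi$ for a dense set of $k\in\K$.
\end{defin}

We do not require that the datum be attained strongly. The \emph{mixing entropy} and its flux are
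\begin{equation}\label{eq:mixing}
  \eta(s)=\sum_is_i\log s_i,\qquad q(s)=\sum_i(g_i-\bar g)\,s_i\log s_i-\bar g .
\end{equation}

\subsection{Coordinate transformation}\label{sub:coord}

Let $g_1=0$. The Langmuir system of chromatography is
\begin{equation}\label{eq:chrom}
  \partial_tu_i+\partial_y\Big(\frac{g_iu_i}{1+u_2+\dots+u_N}\Big)=0,\qquad i=2,\dots,N .
\end{equation}
Let $u$ be a bounded non-negative weak solution with primitives $U_i$ vanishing at the origin. Put $u_1=1$, $U_1=y$ and $D=\sum_{i=1}^Nu_i$. Then $(t,y)\mapsto(t,x)$ with $x=\sum_{i=1}^NU_i(t,y)$ is bi-Lipschitz. With $s=u/D$ we find
\[
  \mathrm dx=D\dd y-\bar g\dd t,\qquad \mathrm dU_i=s_i\dd x-f_i(s)\dd t .
\]
So $s$ is a weak solution of \eqref{eq:sys} with primitive $U$, and $s$ determines $u$. Entropy inequalities are invariant under such transformations \cite{Wag}. The inequality $m_k\le0$ becomes
\begin{equation}\label{eq:chroment}
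  \partial_t|G(k;u)|+\partial_y\big(k\,|G(k;u)|/D\big)\le0,
\end{equation}
which is the inequality for a convex entropy of \eqref{eq:chrom}.

\subsection{The JKO scheme}

We call $s^0$ a \emph{column datum} if $s^0=e_1$ on $(-\infty,0)$ and $s^0=e_N$ on $(1,\infty)$. Every weak solution keeps this form. Indeed, $|\partial_tS_i|\le L\partial_xS_i$ gives $S_i(t,x)\ge S_i^0(x-Lt)\ge0$ for $i\ge2$, and $\partial_tS_1\ge0$ gives $S_1\ge x$ for $x\le0$. Since $\sum_iS_i=x$, we get $S=xe_1$ for $x\le0$. The argument for $x\ge1$ is symmetric. Thus column data describe arbitrary data in $(0,1)$ with no flux through the ends. For them, the integral \eqref{eq:poten} is taken over $(0,1)$.

Let $\mathcal X$ be the set of measurable maps $s:(0,1)\to\Sx$ with $\int_0^1s=\int_0^1s^0$, always extended by $e_1$ and $e_N$. Its distance is
\[
  \wass(s,\tilde s)^2=\sum_iW_2(s_i,\tilde s_i)^2,
\]
where $W_2$ is the quadratic Wasserstein distance between measures of equal mass on $(0,1)$. Given time steps $\tau_0,\tau_1,\dots$, we define inductively
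\begin{equation}\label{eq:jko}
  s^{n+1}=\operatorname*{argmin}_{s\in\mathcal X}\Big\{\frac1{2\tau_n}\wass(s,s^n)^2+\poten(s)\Big\}.
\end{equation}
We put $t_n=\tau_0+\dots+\tau_{n-1}$, and $\bar s_\tau(t)=s^n$ for $t_n\le t<t_{n+1}$. A number $\delta\in(0,1]$ is fixed, as small as we please. For $\tau\in(0,1]$, the steps $\tau_n$ are independent and uniformly distributed in $[\tau,(1+\delta)\tau]$.

\subsection{Main results}\label{sub:results}

\begin{thm}\label{thm:jko}
For every column datum, the scheme \eqref{eq:jko} converges to the entropy solution $s$:
\[
  \lim_{\tau\downarrow0}\E\Big[\|\bar s_\tau-s\|_{L^1(\Pi)}+\sup_{t\le T}\wass\big(\bar s_\tau(t),s(t)\big)\Big]=0 .
\]
\end{thm}

For $t>0$ and $x\in\R$, let $\mathcal Z(t,x)$ be the set of all $Z\in\R^N$ with $\sum_iZ_i=x$ such that, for every $y\in\R$, all critical values of the function
\[
  (g_1,g_N)\ni k\longmapsto G\big(k;Z-S^0(y)\big)
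\]
are at most $t$. This set depends only on the datum.

\begin{thm}\label{thm:unique}
Let $s^0:\R\to\Sx$ be measurable.
\begin{enumerate}
\item[(a)] There is exactly one entropy solution $s$ with datum $s^0$.
\item[(b)] Its primitive $S(t,x)$ is the unique minimizer of $Z\mapsto g\cdot Z$ on $\mathcal Z(t,x)$.
\item[(c)] The primitive $\tilde S$ of any weak solution with datum $s^0$ satisfies $g\cdot\tilde S\ge g\cdot S$ on $\overline\Pi$, with equality only at points where $\tilde S=S$.
\item[(d)] If a sequence of data converges weakly-$\star$ to $s^0$, then the entropy solutions converge to $s$ in $L^1_\loc(\overline\Pi)$.
\end{enumerate}
\end{thm}

Part (b) extends the Hopf--Lax formula to the system. By subsection \ref{sub:coord}, part (a) implies that bounded non-negative solutions of \eqref{eq:chrom} that satisfy \eqref{eq:chroment} are determined by their data.

\begin{cor}\label{cor:descent}
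For a column datum, every weak solution $\tilde s$ satisfies $\poten(\tilde s(t))\ge\poten(s(t))$ for all $t$, with equality only if $\tilde s(t)=s(t)$. For $t\ge6L/d^2$, the entropy solution consists of pure layers ordered by weight.
\end{cor}

The scheme and the uniqueness theorem are linked by the following result.

\begin{thm}\label{thm:one}
A weak solution with finite entropy production that satisfies $\partial_t\eta(s)+\partial_xq(s)\le0$ in $\mathcal D'(\Pi)$ is an entropy solution.
\end{thm}

\section{Level curves and entropy production}\label{sec:level}

In this section $s$ is a weak solution with primitive $S$.

\subsection{Fundamental relations}

A point of $\Pi$ is \emph{regular} if $S$ is differentiable there, with $s:=\partial_xS\in\Sx$ and $\partial_tS=-f(s)$. Almost every point is regular. At regular points,
\begin{equation}\label{eq:DS}
  \big(\partial_t+(k-\bar g)\partial_x\big)S_i=(k-g_i)s_i .
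\end{equation}
For $k\in\K$, let $\Phi_k$ be given by \eqref{eq:Phi}, and let $\xi_k=\sum_iS_i/(k-g_i)^2$. With $G=G(k;s)$ and $A=\sum_is_i/(k-g_i)^2$ we obtain
\begin{equation}\label{eq:grad}
\begin{aligned}
  \partial_x\Phi_k&=G, &\quad \big(\partial_t+(k-\bar g)\partial_x\big)\Phi_k&=0,\\
  \partial_x\xi_k&=A, &\quad \big(\partial_t+(k-\bar g)\partial_x\big)\xi_k&=G .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:monotone}
The map $(t,x)\mapsto(t,\xi_k)$ is bi-Lipschitz from $\overline\Pi$ onto itself, and $\Phi_k$ is non-increasing in time along each curve $\{\xi_k=\mathrm{const}\}$. Moreover, $S(t,x)\in\mathcal Z(t,x)$ for all $t>0$ and $x\in\R$.
\end{lem}

\begin{proof}
The first claim follows from $A\ge L^{-2}$. By \eqref{eq:grad}, the time derivative of $\Phi_k$ at fixed $\xi_k$ is $-G^2/A$ at regular points. This gives monotonicity on almost every curve, and by continuity on every curve.

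Given $(t,x)$ and $y$, put $F(k)=G(k;S(t,x)-S^0(y))$. For $k\in\K$ choose $y'$ with $\xi_k(0,y')=\xi_k(t,x)$. Since $|G|\le LA$,
\[
  F(k)-t=\Phi_k(t,x)-\Phi_k(0,y)\le\Phi_k(0,y')-\Phi_k(0,y)\le L|\xi_k(0,y')-\xi_k(0,y)|=L|F'(k)| .
\]
By continuity, $F-t\le L|F'|$ holds at all points of $(g_1,g_N)$ that are not poles of $F$.
\end{proof}

\subsection{Sources and sinks}

A \emph{$k$-curve} is a Lipschitz function $\beta$ on a time interval such that, for almost every $t$, the point $(t,\beta(t))$ is regular and $\dot\beta=k-\bar g$ there. Then $|\dot\beta|\le L$, and $\Phi_k$ is constant along $\beta$.

\begin{defin}
A point $P=(t_P,x_P)\in\Pi$ is a \emph{$k$-source} of radius $r>0$ if there are two $k$-curves $\beta_-\le\beta_+$ on $[t_P,t_P+r]$, issuing from $P$, such that for all $Q=(t,x)$ with $|Q-P|\le r$,
\[
  \Phi_k(Q)\le\Phi_k(P)\quad\Longrightarrow\quad t\ge t_P\ \text{ and }\ \beta_-(t)\le x\le\beta_+(t).
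\]
It is a \emph{$k$-sink} of radius $r$ if there are two $k$-curves $\beta_-\le\beta_+$ on $[t_P-r,t_P]$, ending at $P$, such that for the same $Q$,
\[
  \Phi_k(Q)\ge\Phi_k(P)\quad\Longrightarrow\quad t\le t_P\ \text{ and }\ \beta_-(t)\le x\le\beta_+(t).
\]
\end{defin}

\begin{lem}\label{lem:structure}
Assume that $m_k$ is a locally finite measure. Then $m_k^+$-almost every point is a $k$-source, and $m_k^-$-almost every point is a $k$-sink. Moreover, $|m_k|(\Phi_k^{-1}(\mathcal N))=0$ for every Lebesgue null set $\mathcal N\subset\R$.
\end{lem}

\begin{proof}
Let $\Gamma_c=\{\Phi_k=c\}\cap\Pi$. By the coarea formula, for almost every $c$ the set $\Gamma_c$ has locally finite length, and $\mathcal H^1$-almost all its points are regular with $G\ne0$. We consider only such $c$.

Where $G\neq0$, the derivative $-G^2/A$ from Lemma \ref{lem:monotone} is negative. So $\Gamma_c$ contains no arc on which $\xi_k$ is constant. By monotonicity, each curve $\{\xi_k=\mathrm{const}\}$ meets $\Gamma_c$ at most once, with $\Phi_k>c$ before and $\Phi_k<c$ afterwards. Hence, in the coordinates $(t,\xi)=(t,\xi_k)$, the set $\Gamma_c$ is the graph $t=\mathsf t_c(\xi)$ of a continuous function on an open subset of $\R$. Near this graph, $\{\Phi_k\le c\}=\{t\ge\mathsf t_c(\xi)\}$.

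By \eqref{eq:grad}, the unit vector $\mathbf v$ in the direction $(1,k-\bar g)$ is tangent to $\Gamma_c$ almost everywhere, and it points towards increasing $\xi$ exactly if $G>0$. For a Lipschitz function $\psi$ with compact support in $\Pi$, put
\[
  \Lambda_c(\psi)=-\int_{\Gamma_c}\mathbf v\cdot\nabla\psi\dd\mathcal H^1
  =-\int\sgn G\ \frac{\mathrm d}{\mathrm d\xi}\big(\psi|_{\Gamma_c}\big)\dd\xi .
\]
Thus $\Lambda_c$ is the distributional derivative of $\sgn G$ along $\Gamma_c$. We have $|G|(1,k-\bar g)=|\nabla\Phi_k|\mathbf v$. Testing $m_k$ with $\psi\,\chi(\Phi_k)$, where $\chi\in C^1(\R)$, and using the coarea formula, we get
\begin{equation}\label{eq:coarea}
  \int\psi\,\chi(\Phi_k)\dd m_k=\int\chi(c)\,\Lambda_c(\psi)\dd c .
\end{equation}

On a relatively compact open subset of $\Pi$, disintegrate $m_k=\int\mu_c\dd\lambda(c)$. Here $\lambda$ is the image of $|m_k|$ under $\Phi_k$, and $\mu_c$ is a signed measure on $\Gamma_c$ of total variation one. By \eqref{eq:coarea}, $\mu_c(\psi)\dd\lambda(c)=\Lambda_c(\psi)\dd c$. Let $\psi$ run through a countable dense set of $C^1$ test functions. Then $\mu_c=0$ almost everywhere with respect to the singular part of $\lambda$, so this singular part vanishes. This proves the last claim.

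It also follows that $\Lambda_c=\lambda'(c)\mu_c$ for almost every $c$. So $\sgn G$ has locally bounded variation along $\Gamma_c$, and is therefore piecewise constant with isolated jumps. Between two jumps, $\mathsf t_c$ is strictly monotone and $\Gamma_c$ is the graph of a $k$-curve. At a jump from $-1$ to $1$, the function $\mathsf t_c$ has a strict local minimum, and the point is a $k$-source. At a jump from $1$ to $-1$ it has a strict local maximum, and the point is a $k$-sink. These two kinds of points carry $\mu_c^+$ and $\mu_c^-$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Let $\K_0\subset\K$ be a countable dense set of parameters for which $m_k$ is a locally finite measure. By continuity it suffices to prove $m_k\le0$ for $k\in\K_0$. Suppose that $m_k^+\ne0$ for some $k\in\K_0$.

\emph{Step 1: a curve that carries positive production.}
Consider two $k$-sources of radius $r$ at distance at most $r$. At one of them $\Phi_k$ is not larger than at the other, so their coordinates satisfy $|x-x'|\le L|t-t'|$. Therefore the $k$-sources are covered by countably many Lipschitz graphs. By Lemma \ref{lem:structure}, one of these graphs, say $x=\gamma(t)$, has positive $m_k^+$-measure.

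\emph{Step 2: the same curve carries dissipation.}
Let $\nu^\pm_{t,\eps}$ be the distribution of $s(t,\gamma(t)\pm z)$ when $z$ is uniform in $(0,\eps)$. Along a sequence $\eps\to0$, these converge as Young measures to probability measures $\nu_t^\pm$ on $\Sx$. Let $\zeta_0,\zeta_1$ be continuous functions on $\Sx$ for which $\partial_t\zeta_0(s)+\partial_x\zeta_1(s)$ is a measure. Testing with $\psi(t)(1-|x-\gamma(t)|/\eps)_+$ shows that its restriction to the graph of $\gamma$ is
\[
  \langle\nu_t^+-\nu_t^-,\,\zeta_1-\dot\gamma\,\zeta_0\rangle\dd t .
\]
In particular $\langle\nu_t^+-\nu_t^-,f(s)-\dot\gamma s\rangle=0$ for almost every $t$. For $l\in\K$ put
\[
  \theta(l,t)=\big\langle\nu_t^+-\nu_t^-,\,(l-\bar g-\dot\gamma)|G(l;s)|\big\rangle .
\]
This function is continuous in $l$, and for $l\in\K_0$ it is the density of $m_l$ on $\gamma$. By Lemma \ref{lem:formula} and the assumed entropy inequality,
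\[
  \int_\K\theta(l,t)\dd l=2\langle\nu_t^+-\nu_t^-,\,q-\dot\gamma\,\eta\rangle\le0\qquad\text{for a.e. }t .
\]
By Step 1, $\theta(k,t)>0$ on a set of positive measure. Hence there are $l\in\K_0$ and a set $E$ of positive measure with
\[
  \theta(k,t)>0>\theta(l,t)\qquad\text{for }t\in E .
\]
In particular $l\ne k$.

\emph{Step 3: two crossings in opposite directions.}
By Lemma \ref{lem:structure}, the point $(t,\gamma(t))$ is both a $k$-source and an $l$-sink for almost every $t\in E$. Pass to a subset $E'$ of positive outer measure for which this holds with a common radius $r$, and for which these points have mutual distances at most $r$. Choose $t_1\in E'$ such that $E'\cap(t_1,T)$ has positive outer measure. Let $\beta_\pm$ be the $k$-curves issuing from $P_1=(t_1,\gamma(t_1))$.

Call a point of $\beta_\pm$ \emph{good} if it is regular and if $\dot\beta_\pm=k-\bar g$ and $G(l;s)\ne0$ there. Along $\beta_\pm$, the function $\Phi_l$ is Lipschitz with derivative $(k-l)G(l;s)$ almost everywhere. So the values of $\Phi_l$ at the points that are not good form a null set $\mathcal N$. By the last claim of Lemma \ref{lem:structure}, there is $t_2\in E'\cap(t_1,T)$ such that $P_2=(t_2,\gamma(t_2))$ satisfies $\Phi_l(P_2)\notin\mathcal N$. Let $\alpha_\pm$ be the $l$-curves ending at $P_2$.

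Since $P_2$ is a $k$-source and $t_1<t_2$, we have $\Phi_k(P_2)<\Phi_k(P_1)$. Since $P_1$ is an $l$-sink, we also have $\Phi_l(P_2)<\Phi_l(P_1)$. Consequently,
\[
  \beta_-(t_2)<\gamma(t_2)<\beta_+(t_2),\qquad \alpha_-(t_1)<\gamma(t_1)<\alpha_+(t_1).
\]
On $[t_1,t_2]$, the function $\beta_+-\alpha_+$ thus passes from negative to positive values, and $\beta_--\alpha_-$ passes from positive to negative values.

At a zero of either function we have $\Phi_l=\Phi_l(P_2)$, so the point is good. There $\Phi_l$ is differentiable with $\partial_x\Phi_l\ne0$, and so its level curve $\alpha_\pm$ has the derivative $l-\bar g$. Both functions therefore have the derivative $k-l$ at each of their zeros. The first one gives $k\ge l$, and the second one gives $k\le l$. This contradicts $l\ne k$. \qed

\section{Construction of entropy solutions}\label{sec:construction}

In this section $\|\cdot\|$ is the norm of $L^2(\R)$, and $M=\lceil T/\tau\rceil$, so that $T\le t_M\le2T+2$. Constants may depend on $g$, $\delta$ and $T$, but not on $\tau$ or on the realization of the steps.

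\subsection{Well-posedness of the scheme}

Let $S^n(x)=\int_0^xs^n$, and define
\[
  X_n(y)=\sum_iS^n_i(y-\tau_ng_i),\qquad \sigma_n=X_n'\in[0,N].
\]
Since $\sum_iS_i^n(y)=y$, we can write
\begin{equation}\label{eq:pi}
  X_n(y)=y-\tau_n\pi_n(y),\qquad \pi_n(y)=\frac1{\tau_n}\sum_i\int_{y-\tau_ng_i}^ys_i^n,\qquad|\pi_n|\le C .
\end{equation}

\begin{lem}
Problem \eqref{eq:jko} has a unique minimizer, and it satisfies
\begin{equation}\label{eq:step}
  S_i^{n+1}(X_n(y))=S_i^n(y-\tau_ng_i)\qquad\text{for all }y\in\R .
\end{equation}
\end{lem}

\begin{proof}
Let $s\in\mathcal X$, and let $\gamma_i(\mathrm dz,\mathrm dx)$ be transport plans from $s_i^n$ to $s_i$ on $(0,1)$. Up to a constant, the quantity to be minimized is
\[
  \frac1{2\tau_n}\sum_i\int|x-(z+\tau_ng_i)|^2\dd\gamma_i .
\]
After the shifts $y=z+\tau_ng_i$, the sum of the $\gamma_i$ is a plan from the density $\sigma_n$ on $(\tau_ng_1,1+\tau_ng_N)$ to the Lebesgue measure on $(0,1)$. The only optimal plan between these measures is induced by the monotone map $X_n$. So the minimum is attained exactly if each $s_i$ is the image of $s_i^n(\cdot-\tau_ng_i)$ under $X_n$. This is \eqref{eq:step} on that interval. Outside it, \eqref{eq:step} follows from the extension by $e_1$ and $e_N$.
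\end{proof}

\subsection{The basic entropy estimate}

Let $H(r)=r\log r$. By \eqref{eq:step}, $s_i^{n+1}(X_n(y))\,\sigma_n(y)=s_i^n(y-\tau_ng_i)$. For bounded $\psi$, the substitution $x=X_n(y)$ therefore gives
\begin{equation}\label{eq:entid}
  \int\psi\,\eta(s^{n+1})\dd x=\int\psi(X_n(y))\Big[\sum_iH\big(s_i^n(y-\tau_ng_i)\big)-H(\sigma_n(y))\Big]\dd y .
\end{equation}
Take $\psi=1$. On $[0,N]$ we have $H(\sigma)\ge\sigma-1+(\sigma-1)^2/(2N)$. Moreover $\int(\sigma_n-1)=-\tau_nL$ by \eqref{eq:pi}, and $-\log N\le\int\eta(s^n)\le0$. With $D_n=\|\sigma_n-1\|$ we conclude that
\begin{equation}\label{eq:basic}
  \sum_{n<M}D_n^2\le2N(\log N+Lt_M)\le C .
\end{equation}

\subsection{Refined a priori estimates}

Formally, $\sigma_n-1\approx-\tau_n\partial_x\bar g$, so \eqref{eq:basic} concerns only $\bar g$. We now extend it to all components. Let $\hat s^n(\zeta)$, $\zeta\ne0$, be the Fourier transform of the compactly supported distribution $\partial_xs^n$, divided by $\mathrm i\zeta$. Put
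\[
  A_n^2=\int\min(1,\tau^2\zeta^2)\,|\hat s^n(\zeta)|^2\dd\zeta .
\]
Let $\varrho$ be a standard mollifier supported in $[-1,1]$, and let $u^n=\varrho_\tau*s^n$, where $\varrho_\tau=\tau^{-1}\varrho(\cdot/\tau)$. By Plancherel's theorem, $A_n\le C$ and
\begin{equation}\label{eq:An}
  \|s^n(\cdot+z)-s^n\|\le C\big(1+|z|/\tau\big)A_n,\qquad \|u^n-s^n\|+\tau\|\partial_xu^n\|\le CA_n .
\end{equation}

\begin{lem}\label{lem:refined}
$\E\sum_{n\le M}A_n^2\le C$.
\end{lem}

\begin{proof}
For a number $\kappa\in(0,1]$ to be chosen, let
\[
  B_n^2=\int_{|\tau\zeta|\ge\kappa}|\hat s^n|^2\dd\zeta,\qquad U_n=\tau\|\partial_xu^n\| .
\]
With constants independent of $\kappa$,
\begin{equation}\label{eq:split}
  A_n^2\le CU_n^2+B_n^2,\qquad \tau^2\|\partial_x^2u^n\|\le\kappa U_n+CB_n .
\end{equation}

\emph{High frequencies.}
The Fourier transform of $\sigma_n-1$ is $\sum_je^{-\mathrm i\tau_ng_j\zeta}\hat s_j^n(\zeta)$. For $\omega\ne0$, the $N$ functions $\vartheta\mapsto e^{-\mathrm i\vartheta g_j\omega}$ are linearly independent on $[1,1+\delta]$. Their Gram matrix for the uniform distribution is continuous in $\omega$ and tends to the identity as $|\omega|\to\infty$. So its eigenvalues are bounded below by some $c_\kappa>0$ for $|\omega|\ge\kappa$. Since $\tau_n$ is independent of $s^n$, it follows that
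\begin{equation}\label{eq:high}
  c_\kappa\,\E B_n^2\le\E D_n^2 .
\end{equation}

\emph{Low frequencies.}
We use a compensating functional in the spirit of \cite{SK}, namely
\[
  J(u)=\sum_{i\ne j}\frac1{g_j-g_i}\int u_i\,\partial_xu_j\dd x .
\]
It satisfies $\tau|J(u^n)|\le C$, and it is invariant under monotone reparametrizations. Let $v_i=u_i^n(\cdot-\tau_ng_i)$. Then
\[
  \int v_i\,\partial_xv_j\dd x=\int u_i^n\big(x+\tau_n(g_j-g_i)\big)\,\partial_xu_j^n(x)\dd x .
\]
Since $\sum_i\partial_xu_i^n=0$, we have $\sum_{i\ne j}\partial_xu^n_i\,\partial_xu^n_j=-|\partial_xu^n|^2$. Taylor's formula now yields
\begin{equation}\label{eq:J1}
  J(v)-J(u^n)\le-\tau_n\|\partial_xu^n\|^2+C\tau^2\|\partial_x^2u^n\|\,\|\partial_xu^n\| .
\end{equation}

Next, let $w=u^{n+1}\circ X_n$. By \eqref{eq:step},
\[
  w_i(y)-v_i(y)=\int\big[\varrho_\tau(X_n(y)-X_n(y'))-\varrho_\tau(y-y')\big]s_i^n(y'-\tau_ng_i)\dd y' .
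\]
By \eqref{eq:pi}, the bracket vanishes unless $|y-y'|\le C\tau$. Its two arguments differ by $\int_{y'}^y(\sigma_n-1)$. Hence
\[
  |w(y)-v(y)|\le\frac C\tau\int_{|z|\le C\tau}|\sigma_n(y+z)-1|\dd z .
\]
So $w-v$ has compact support, and $\|w-v\|\le CD_n$. We also have $J(w)=J(u^{n+1})$ and $\|\partial_xw\|\le\sqrt N\|\partial_xu^{n+1}\|$. An integration by parts gives
\begin{equation}\label{eq:J2}
  |J(u^{n+1})-J(v)|\le CD_n\big(\|\partial_xu^n\|+\|\partial_xu^{n+1}\|\big).
\end{equation}

Combining \eqref{eq:J1}, \eqref{eq:J2} and \eqref{eq:split}, we find
\[
  U_n^2\le\tau\big(J(u^n)-J(u^{n+1})\big)+CD_n(U_n+U_{n+1})+CU_n(\kappa U_n+B_n).
\]
Fix $\kappa$ with $C\kappa\le1/4$, sum over $n<M$, and use Young's inequality and $U_M\le C$. The result is
\[
  \sum_{n<M}U_n^2\le C+C\sum_{n<M}(D_n^2+B_n^2).
\]
The lemma follows from \eqref{eq:basic}, \eqref{eq:split}, \eqref{eq:high} and $A_M\le C$.
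\end{proof}

\begin{rmk}\label{rmk:resonance}
Randomness enters only through \eqref{eq:high}. To see what it prevents, take equal steps and a constant state, and perturb $s_i$ and $s_j$ by $p$ and $-p$, where $p$ has period $\tau|g_j-g_i|$. Then $\sigma_n=1$, so \eqref{eq:step} transports the oscillation without any dissipation. For $N\ge3$ we do not know whether shocks can generate such oscillations.
\end{rmk}

\subsection{Strong convergence}

We use two standard facts from compensated compactness \cite{Mur,Tar}.
\begin{itemize}
\item (Murat's lemma.) Let a sequence of distributions be bounded in $W^{-1,\infty}$. If it is the sum of a sequence that is relatively compact in $H^{-1}_\loc$ and of a locally bounded sequence of measures, then it is relatively compact in $H^{-1}_\loc$.
\item (Tartar's relation.) Let a bounded sequence $u^\eps$ generate the Young measure $\langle\cdot\rangle$. If $\partial_t\zeta_0(u^\eps)+\partial_x\zeta_1(u^\eps)$ is relatively compact in $H^{-1}_\loc$ for two continuous pairs $\zeta$ and $\tilde\zeta$, then $\langle\zeta_0\tilde\zeta_1-\zeta_1\tilde\zeta_0\rangle=\langle\zeta_0\rangle\langle\tilde\zeta_1\rangle-\langle\zeta_1\rangle\langle\tilde\zeta_0\rangle$ almost everywhere.
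\end{itemize}
The next lemma is essentially known \cite{Ser,JPP}. We include a proof that covers the closed simplex.

\begin{lem}\label{lem:cc}
Let $u^\eps:\Pi\to\Sx$ be a sequence of measurable maps. Assume that $\partial_tu^\eps+\partial_xf(u^\eps)$ and $\int\alpha(k)\,m_k[u^\eps]\dd k$ are relatively compact in $H^{-1}_\loc(\Pi)$, for every non-negative $\alpha\in C_c^1(\K)$. Then a subsequence converges almost everywhere.
\end{lem}

\begin{proof}
Let $G_k^\pm$ be the positive and negative parts of $G(k;\cdot)$. Their fluxes are $(k-\bar g)G_k^\pm$. By \eqref{eq:Gf}, Tartar's relation holds for their averages against any $\alpha$. Using countably many $\alpha$ and continuity in $k$, we see that at almost every point it holds for all the $G^\pm_k$ themselves. Fix such a point.

Suppose that $\langle G_k^+\rangle$ and $\langle G_k^-\rangle$ are both positive for some $k$, and hence on an open interval $I\subset\K$. Put $c^\pm(k)=\langle(k-\bar g)G_k^\pm\rangle/\langle G_k^\pm\rangle$. For $k,l\in I$ the relation reads
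\[
  (l-k)\langle G_k^+G_l^\pm\rangle=\langle G_k^+\rangle\langle G_l^\pm\rangle\big(c^\pm(l)-c^+(k)\big).
\]
For $l<k$ we have $G_k^+G_l^-=0$, because $G$ decreases on $I$. So $c^+(k)=c^-(l)$, and $c^+$ is constant on $I$. But then $0=\langle G_k^+G_l^+\rangle\ge\langle(G_k^+)^2\rangle>0$, which is impossible.

Thus no $G(k;\cdot)$ takes both signs on the support of the Young measure. Since the signs determine the state, the support is a single point.
\end{proof}

\begin{prop}\label{prop:approx}
Let $u^\eps:\overline\Pi\to\Sx$ be a sequence of locally Lipschitz maps with $u^\eps(0)\to s^0$ weakly-$\star$ and
\[
  \partial_tu^\eps+\partial_xf(u^\eps)=\partial_xR^\eps .
\]
Assume that $R^\eps\to0$ in $L^2_\loc(\overline\Pi)$, and that $|R^\eps|\,|\partial_xu^\eps|$ is bounded in $L^1_\loc(\Pi)$. Then a subsequence converges almost everywhere to a weak solution with datum $s^0$ and finite entropy production.
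\end{prop}

\begin{proof}
By \eqref{eq:Gf} and the chain rule, $m_k[u^\eps]=\sgn G(k;u^\eps)\,G(k;\partial_xR^\eps)$. For a $C^1$ function $\psi(k,t,x)$ that vanishes for $k$ outside a compact set $K\subset\K$, let
\[
  \Xi_i(t,x,u)=\int\psi(k,t,x)\,\frac{\sgn G(k;u)}{k-g_i}\dd k .
\]
Since $\partial_kG\le-L^{-2}$, the signs of $G(k;u)$ and $G(k;u')$ differ only on a subset of $K$ of measure at most $C_K|u-u'|$. So $\Xi$ is Lipschitz in $u$ with constant $C_K\|\psi\|_\infty$. Therefore
\begin{equation}\label{eq:prod}
  \Big|\int\psi\,m_k[u^\eps]\dd k-\partial_x\big(\Xi(t,x,u^\eps)\cdot R^\eps\big)\Big|
  \le C_K\big(\|\psi\|_\infty|\partial_xu^\eps|+\|\partial_x\psi\|_\infty\big)|R^\eps| .
\end{equation}

With $\psi=\alpha(k)$, Murat's lemma and Lemma \ref{lem:cc} give a subsequence that converges almost everywhere. Its limit $s$ is a weak solution with datum $s^0$.

For $\psi\in C^1_c(\K\times\Pi)$, integrate \eqref{eq:prod} and pass to the limit. This shows that $m_k[s]$, regarded as a distribution in $(k,t,x)$, is a locally finite measure. Restrict its total variation to a relatively compact open set of points $(t,x)$, and project it onto the $k$-axis. The projection has finite upper density at almost every $k$. At such $k$, the distribution $m_k[s]$ is a finite measure on that open set, because it is the limit of its averages over nearby parameters. An exhaustion of $\Pi$ completes the proof.
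\end{proof}

\subsection{Derivation of the entropy formulation}

\begin{prop}\label{prop:limit}
Consider a sequence $\tau\to0$ and realizations of the steps for which $\sum_{n\le M}A_n^2$ remains bounded. Then a subsequence of $\bar s_\tau$ converges in $L^1(\Pi)$ to an entropy solution with datum $s^0$.
\end{prop}

\begin{proof}
For a sufficiently large constant $C_0$, let
\[
  \omega_n(x)=\frac1\tau\int_{|z|\le C_0\tau}|s^n(x+z)-s^n(x)|\dd z .
\]
Then $\|\omega_n\|\le CA_n$ by \eqref{eq:An}, and \eqref{eq:pi} gives
\begin{equation}\label{eq:pig}
  |\pi_n(y)-\bar g(s^n(x))|\le C\omega_n(x)\qquad\text{if }|y-x|\le2\tau\textstyle\sum_i|g_i| .
\end{equation}
Put $F^n=(S^n-S^{n+1})/\tau_n$. For $x=X_n(y)$, formula \eqref{eq:step} shows that
\[
  F_i^n(x)=\frac1{\tau_n}\int_{x-\tau_n(g_i-\pi_n(y))}^xs_i^n=f_i(s^n(x))+O(\omega_n(x)).
\]
We have $u^{n+1}-u^n=-\tau_n\,\varrho_\tau'*F^n$ and $\int\varrho_\tau'=0$. With \eqref{eq:An} this gives $\|u^{n+1}-u^n\|\le CA_n$.

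Let $u_\tau$ be the piecewise affine interpolation in time of the $u^n$. On $(t_n,t_{n+1})$ it satisfies $\partial_tu_\tau+\partial_xf(u_\tau)=\partial_xR_\tau$ with $R_\tau=f(u_\tau)-\varrho_\tau*F^n$, and
\[
  \|R_\tau\|+\|u_\tau-\bar s_\tau\|\le CA_n,\qquad \tau\|\partial_xu_\tau\|\le C(A_n+A_{n+1}).
\]
So $R_\tau$ and $u_\tau-\bar s_\tau$ tend to zero in $L^2(\Pi)$, and $|R_\tau||\partial_xu_\tau|$ is bounded in $L^1(\Pi)$. By Proposition \ref{prop:approx}, a subsequence of $\bar s_\tau$ converges in $L^1(\Pi)$ to a weak solution $s$ with finite entropy production.

Now let $0\le\psi\in C_c^\infty(\R)$ in \eqref{eq:entid}. We use $-H(\sigma)\le1-\sigma$ and
\[
  \int\psi(X_n)(1-\sigma_n)\dd y=\int\big(\psi(X_n(y))-\psi(y)\big)\dd y=-\tau_n\int\psi'\pi_n\dd y+O(\tau^2).
\]
In the $i$th remaining term we substitute $y=x+\tau_ng_i$, so that $X_n(y)=x+\tau_n(g_i-\pi_n(y))$. Taylor's formula and \eqref{eq:pig} lead to
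\[
  \int\psi\,\big(\eta(s^{n+1})-\eta(s^n)\big)\dd x\le\tau_n\int\psi'\,q(s^n)\dd x+C_\psi\,\tau(\tau+A_n).
\]
Apply this to $\psi(t_n,\cdot)$, where $0\le\psi\in C_c^\infty(\Pi)$, and sum over $n$. The errors add up to $O(\sqrt\tau)$, by the Cauchy--Schwarz inequality. In the limit we obtain $\partial_t\eta(s)+\partial_xq(s)\le0$. By Theorem \ref{thm:one}, $s$ is an entropy solution.
\end{proof}

By Lemma \ref{lem:refined}, realizations as in Proposition \ref{prop:limit} exist. Hence every column datum has an entropy solution.

\subsection{Proof of Theorem \ref{thm:jko}}

The entropy solution $s$ is unique, as we show in Section \ref{sec:unique} without using the scheme. Fix $\Lambda>0$. By Proposition \ref{prop:limit} and uniqueness, $\|\bar s_\tau-s\|_{L^1(\Pi)}$ tends to zero uniformly over all realizations with $\sum_nA_n^2\le\Lambda$. The other realizations have probability at most $C/\Lambda$, by Lemma \ref{lem:refined}. This proves convergence in $L^1(\Pi)$ in probability.

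The primitives $S^n$ are uniformly Lipschitz, vanish at $x=0$, and satisfy $|S^{n+1}-S^n|\le C\tau$. So convergence in $L^1(\Pi)$ implies uniform convergence of the primitives. On $(0,1)$ we have $W_2(s_i,\tilde s_i)^2\le W_1(s_i,\tilde s_i)=\int_0^1|S_i-\tilde S_i|$, which gives uniform convergence in $\wass$. Both errors are bounded, so their expectations tend to zero. \qed

\begin{rmk}
The same argument identifies viscous limits with a general diffusion matrix. Let $u^\eps$ be smooth solutions of $\partial_tu+\partial_xf(u)=\eps\partial_x(B(u)\partial_xu)$ with positive components, values in $\Sx$, and data converging weakly-$\star$ to $s^0$. Assume that, whenever $\sum_iz_i=0$,
\[
  \sum_i\frac{z_i(Bz)_i}{u_i}\ge c\sum_i\frac{z_i^2}{u_i},\qquad|(Bz)_i|\le C\big(|z_i|+u_i|z|\big).
\]
With $I=\sum_i(\partial_xu_i)^2/u_i\ge|\partial_xu|^2$, we then have $\partial_t\eta+\partial_xq\le\eps\partial_x\big(O(\sqrt I)\big)-c\eps I$. So $\eps I$ is bounded in $L^1_\loc(\overline\Pi)$. Proposition \ref{prop:approx} and Theorem \ref{thm:one} apply, and $u^\eps$ converges to the entropy solution, independently of $B$.
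\end{rmk}

\section{Uniqueness of entropy solutions}\label{sec:unique}

In this section $s$ is an entropy solution with primitive $S$. The entropy inequalities enter only through the following integrated form of \eqref{eq:DS}.

\begin{lem}\label{lem:back}
For all $k\in\K$, $0\le t'<t\le T$ and $x\in\R$, there are $x'\in\R$ and $p\in\Sx$ with
\begin{equation}\label{eq:back}
  S_i(t,x)-S_i(t',x')=(t-t')(k-g_i)\,p_i,\qquad i=1,\dots,N .
\end{equation}
\end{lem}

\begin{proof}
Summing \eqref{eq:back} over $i$ gives $|x-x'|\le L(t-t')$. So the set of $(k,t',t,x)$ for which the claim holds is relatively closed, and it suffices to prove that it is dense.

For almost every $k$, the function $\rho=|G(k;s)|$ is positive almost everywhere, because each $G(\cdot;s)$ has finitely many zeros. Fix such a $k$, and put $b=k-\bar g$. Let $\rho_\eps>0$ and $(\rho b)_\eps$ be mollifications in space and time, and let $b_\eps=(\rho b)_\eps/\rho_\eps$. Then $|b_\eps|\le L$, and
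\[
  \partial_t\rho_\eps+\partial_x(\rho_\eps b_\eps)\le0\qquad\text{for }\eps<t<T-\eps .
\]
Along a sequence $\eps\to0$, and for almost every $t$, the functions $\rho_\eps(t,\cdot)$ converge in $L^1_\loc$ to a function that is positive almost everywhere. Fix such a $t$, a time $t'\in(0,t)$, and a bounded open interval $I$.

Let $Y(r,x)$ be the flow of $b_\eps$ with $Y(t,x)=x$. The differential inequality says that $\rho_\eps(r,Y)\,\partial_xY$ is non-increasing in $r$. Hence, for a compact set $K\subset\Pi$ independent of $\eps$,
\[
  \int_I\rho_\eps(t,x)\int_{t'}^t|b_\eps-b|(r,Y(r,x))\dd r\dd x\le\iint_K|(\rho b)_\eps-\rho_\eps b|\longrightarrow0 .
\]
For almost every $x$, almost all points of the trajectory are regular. So we can choose such points $x_\eps\in I$ for which the inner integral tends to zero. By \eqref{eq:DS},
\[
  S_i(t,x_\eps)-S_i(t',Y(t',x_\eps))=(k-g_i)\int_{t'}^ts_i(r,Y(r,x_\eps))\dd r+o(1).
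\]
Along a subsequence we obtain \eqref{eq:back} for some $x\in\overline I$.
\end{proof}

Fix indices $a<b$ and a number $\eps>0$. Let $\mathcal A$ be the set of all $\Delta\in\R^N$ such that $\Delta_a\ge\eps$, $\Delta_b\le-\eps$, and every positive entry precedes every negative entry. For $\Delta\in\mathcal A$, let $I(\Delta)=(g_{a'},g_{b'})\subset(g_a,g_b)$, where $a'$ is the index of the last positive entry and $b'$ that of the first negative one.

On $I(\Delta)$, every term of $G(\cdot;\Delta)$ is positive and convex, and the sum tends to $+\infty$ at both ends. Let $\mathcal T(\Delta)>0$ be its minimum, attained at $k_0$. The term with index $a$ has second derivative at least $2\eps/L^3$, so that
\begin{equation}\label{eq:convex}
  G(l;\Delta)\ge\mathcal T(\Delta)+\eps L^{-3}(l-k_0)^2\qquad\text{for }l\in I(\Delta).
\end{equation}

\begin{lem}\label{lem:lax}
For every $t\in(0,T]$ and $x\in\R$ there is $y\in\R$ such that
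\[
  \Delta=\eps(e_a-e_b)+S(t,x)-S^0(y)
\]
belongs to $\mathcal A$ and satisfies $\mathcal T(\Delta)>t$.
\end{lem}

\begin{proof}
Let $h>0$ be small, and define $\kappa$ by $\eps L^{-3}\kappa^4=h$. We claim that for every $\Delta\in\mathcal A$ there is $k\in\K$ such that, for all $p\in\Sx$, the vector $\Delta'$ with entries $\Delta_i+h(k-g_i)p_i$ belongs to $\mathcal A$ and satisfies
\begin{equation}\label{eq:gain}
  \mathcal T(\Delta')\ge\mathcal T(\Delta)+(1-C\kappa)h,
\end{equation}
where $C$ depends only on $g$.

If $k_0$ has distance at least $\kappa$ from all $g_i$, let $k=k_0$. If $|k_0-g_j|<\kappa$ for some $j$, let $k=g_j\pm2\kappa$, with the sign chosen so that $k\in I(\Delta)$. In both cases,
\begin{equation}\label{eq:ratio}
  |k-g_i|\ge(1-C\kappa)\,|l-g_i|\qquad\text{for all }i,\text{ whenever }|l-k_0|<\kappa^2 .
\end{equation}
The entries of $\Delta$ and of $\Delta'-\Delta$ are non-negative where $g_i<k$ and non-positive where $g_i>k$. So $\Delta'\in\mathcal A$, and $k\in I(\Delta')\subset I(\Delta)$. If $p_i>0$, then $g_i\notin I(\Delta')$. Therefore, for $l\in I(\Delta')$,
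\[
  G(l;\Delta')=G(l;\Delta)+h\sum_{i:\,p_i>0}p_i\frac{|k-g_i|}{|l-g_i|} .
\]
If $|l-k_0|\ge\kappa^2$, the first term is at least $\mathcal T(\Delta)+h$, by \eqref{eq:convex}. Otherwise the second term is at least $(1-C\kappa)h$, by \eqref{eq:ratio}. This proves \eqref{eq:gain}.

Now let $h=t/n$. Start from the point $(t,x)$ and the vector $\eps(e_a-e_b)$. Apply Lemma \ref{lem:back} $n$ times in succession, each time over an interval of length $h$ and with the parameter $k$ that the claim assigns to the current vector, and add the increment \eqref{eq:back} to this vector. We arrive at a point $(0,y)$ and at the vector $\Delta$ of the statement, with
\[
  \mathcal T(\Delta)\ge\mathcal T\big(\eps(e_a-e_b)\big)+(1-C\kappa)t .
\]
For large $n$ the right-hand side exceeds $t$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $t\in(0,T]$ and $Z\in\mathcal Z(t,x)$. If $Z\ne S(t,x)$, then $g\cdot Z>g\cdot S(t,x)$.
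\end{prop}

\begin{proof}
The vector $D=Z-S(t,x)$ is non-zero and has sum zero. So $G(\cdot;D)$ has $n\ge2$ poles.

Let $g_a<g_b$ be two consecutive poles, and suppose that $G(\cdot;D)>0$ on $(g_a,g_b)$. Since this function has simple poles at both ends, there is $\eps>0$ with $G(\cdot;D)\ge G(\cdot;\eps(e_a-e_b))$ on $(g_a,g_b)$. Take $y$ and $\Delta$ from Lemma \ref{lem:lax}. On $I(\Delta)$, the function
\[
  G\big(\cdot;Z-S^0(y)\big)=G(\cdot;D)+G\big(\cdot;S(t,x)-S^0(y)\big)\ge G(\cdot;\Delta)
\]
has no poles, exceeds $t$, and tends to $+\infty$ at both ends. Its minimum is a critical value larger than $t$. This contradicts $Z\in\mathcal Z(t,x)$.

Hence there are points $k_1<\dots<k_{n-1}$, one between any two consecutive poles, with $G(k_j;D)\le0$. Write
\[
  G(k;D)=\frac{P(k)}{\prod_{i:\,D_i\ne0}(k-g_i)} .
\]
At infinity, $G(k;D)=(g\cdot D)k^{-2}+O(k^{-3})$. So $P$ is a non-zero polynomial of degree at most $n-2$, and $g\cdot D$ is its coefficient of $k^{n-2}$. Lagrange's interpolation formula gives
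\[
  g\cdot D=\sum_{j=1}^{n-1}\frac{P(k_j)}{\prod_{l\ne j}(k_j-k_l)} .
\]
There are $n-j$ poles to the right of $k_j$, so $(-1)^{n-1-j}P(k_j)\ge0$. The $j$th denominator has the sign $(-1)^{n-1-j}$. Thus every term of the sum is non-negative. They cannot all vanish, because $P$ has at most $n-2$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:monotone}, the primitive of every weak solution takes its value at $(t,x)$ in $\mathcal Z(t,x)$. So Proposition \ref{prop:compare} proves (b) and (c) for any entropy solution. Uniqueness follows from (b).

Consider a sequence of entropy solutions whose data converge weakly-$\star$ to $s^0$. For $\alpha\ge0$, the distributions $\int\alpha\,m_k\dd k$ are non-positive and bounded in $W^{-1,\infty}$, and so they are locally bounded measures. By Murat's lemma and Lemma \ref{lem:cc}, a subsequence converges almost everywhere. The primitives converge locally uniformly, so the limit is an entropy solution with datum $s^0$. By uniqueness the whole sequence converges, which proves (d).

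For existence, apply this to the data that equal $s^0$ on $(-n,n)$, $e_1$ to the left and $e_N$ to the right. Up to a translation and a dilation of $(t,x)$ they are column data, and so they have entropy solutions by Section \ref{sec:construction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:descent}]
An integration by parts gives
\[
  \poten(\tilde s(t))-\poten(s(t))=\int_0^1g\cdot(\tilde S-S)(t,x)\dd x,
\]
and the first claim follows from Theorem \ref{thm:unique}(c).

Let $S^\infty$ be the primitive of the ordered configuration, and let $x\in[0,1]$. Then $S^\infty(x)$ minimizes $g\cdot Z$ among all $Z$ with $0\le Z_i\le S^0_i(1)$ and $\sum_iZ_i=x$. In particular $g\cdot S^\infty(x)\le g\cdot S(t,x)$. By Proposition \ref{prop:compare}, it remains to show that $S^\infty(x)\in\mathcal Z(t,x)$ for $t\ge6L/d^2$.

Let $\Delta=S^\infty(x)-S^0(y)$. If $y\notin[0,1]$, all entries of $\Delta$ have the same sign, so $G(\cdot;\Delta)$ vanishes identically or has no critical point. If $y\in[0,1]$, then $\sum_i|\Delta_i|\le1$. Let $k$ be a critical point and $g_j$ the nearest weight, so that $|k-g_i|\ge d/2$ for $i\ne j$. The equation $\partial_kG=0$ gives $|\Delta_j|\le4(k-g_j)^2/d^2$. Hence $|G(k;\Delta)|\le2/d+4L/d^2\le6L/d^2$.
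\end{proof}

\appendix

\section{A formula for the mixing entropy}

\begin{lem}\label{lem:formula}
The functions
\[
  \eta_k(s)=|G(k;s)|-\sum_i\frac{s_i}{|k-g_i|},\qquad q_k(s)=(k-\bar g)|G(k;s)|-\sum_i\frac{f_i(s)}{|k-g_i|}
\]
are bounded on $\K\times\Sx$, and
\[
  \int_\K\eta_k(s)\dd k=2\eta(s),\qquad\int_\K q_k(s)\dd k=2q(s)+g_1+g_N .
\]
\end{lem}

\begin{proof}
If $g_j$ is the weight nearest to $k$, then $|\eta_k|\le2\sum_{i\ne j}s_i/|k-g_i|\le4/d$. Moreover $q_k=(k-\bar g)\eta_k+\sum_is_i\sgn(k-g_i)$. This proves boundedness. By dominated convergence we may now assume that all $s_i$ are positive.

Then $G(k;s)=\prod_j(k-w_j)/\prod_i(k-g_i)$ with $w_j\in(g_j,g_{j+1})$. The residues and the expansion at infinity give
\[
  s_i=\frac{\prod_j|g_i-w_j|}{\prod_{l\ne i}|g_i-g_l|},\qquad\bar g=\sum_ig_i-\sum_jw_j .
\]
The function $G$ is positive on $(g_j,w_j)$ and negative on $(w_j,g_{j+1})$. Put
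\[
  \chi_i(k)=\frac{\sgn G(k;s)}{k-g_i}-\frac1{|k-g_i|} .
\]
It equals $-2/|k-g_i|$ on the intervals $(g_j,w_j)$ with $j<i$ and $(w_j,g_{j+1})$ with $j\ge i$, and it vanishes almost everywhere else. Hence
\[
  \int_\K\chi_i\dd k=2\log s_i,\qquad\int_\K\sgn G\dd k=\sum_j(2w_j-g_j-g_{j+1})=g_1+g_N-2\bar g .
\]
Finally, $\eta_k=\sum_is_i\chi_i$, and $q_k=\sum_if_i\chi_i+\sgn G$ by \eqref{eq:Gf}. Integration in $k$ and comparison with \eqref{eq:mixing} complete the proof.
\end{proof}

\end{document}
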